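\documentclass[10pt,twocolumn,final]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{pf}{\par\noindent\emph{Proof:} }{\hfill$\square$\par\smallskip}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\xit}{\xi_{\mathrm{tot}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Error Probability of Linear Programming Decoding of Turbo-Like Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic performance of the linear programming (LP) decoder of Feldman and Karger on repeat-accumulate (RA) codes and turbo codes that use each information bit $q\ge3$ times. Earlier bounds were inverse polynomial in the length $N$ and covered only RA codes with even $q$. We show that with a random interleaver the decoder has a positive threshold on the binary symmetric channel, which for RA codes is at least $0.028$ for every $q$. Below the threshold, the word error probability is $\exp(-e^{(c_q+o(1))\sqrt{\ln N}})$, where $c_q=\sqrt{2\ln(q-1)}$. The number of worst-case errors corrected is $e^{(c_q+o(1))\sqrt{\ln N}}$. No interleaver does better in either respect, even though these codes typically have polynomial minimum distance. The main tool is a hyperflow witness assembled from generalized matchings at about $\sqrt{\ln N}$ different scales. The same witness shows that solving a second, reweighted LP lowers the error probability to $\exp(-N^{\Omega(1)})$.
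\end{abstract}

\section{Introduction}

Turbo codes~\cite{BGT} and repeat-accumulate (RA) codes~\cite{DJM} are obtained by making $q$ copies of a message, permuting the copies, and passing them through simple convolutional encoders. Linear programming (LP) decoding was invented for these codes. Feldman and Karger~\cite{FK} relaxed maximum likelihood decoding to a flow problem on the trellis, and proved that for RA codes with $q=2$ the relaxation fails with inverse polynomial probability when the noise is small.

Since then, most of the theory of LP decoding has concerned low-density parity-check (LDPC) codes, for which the decoder is known to correct a constant fraction of errors~\cite{FMSSW,DDKW,ADS}. The original problem has seen much less progress. For $q\ge3$, RA codes and turbo codes with random interleavers have minimum distance $N^{1-2/q-o(1)}$~\cite{KU,KZKC}. One might therefore hope that LP decoding corrects $N^{\Omega(1)}$ adversarial errors, and fails on a noisy channel with probability $\exp(-N^{\Omega(1)})$. This paper shows that both hopes are false, and finds the true rates.

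\subsection{Previous work}

The LP decoder was formulated for general turbo-like codes in~\cite{FKW,Fthesis}, and its analysis for $q\ge3$ was left open there. Halabi and Even~\cite{HE} sharpened the bound for $q=2$. Goldenberg and Burshtein~\cite{GB} obtained inverse polynomial error probability for RA codes with even $q$ and interleavers of high girth. Their thresholds on the binary symmetric channel deteriorate as $q$ grows, from $2\cdot10^{-5}$ at $q=4$ to $2.7\cdot10^{-7}$ at $q=8$. Even and Halabi~\cite{EH} treated even repetition degrees by local optimality, and posed the improvement of these bounds for $q\ge3$ as an open question. To our knowledge, no positive threshold was known for odd $q$, or for turbo codes with general constituent encoders.

For iterative decoding, Lentmaier et al.~\cite{LTZC} showed that the block error probability of turbo codes with three or more branches can be driven to zero. The use of tree-shaped neighborhoods built from finite trellis windows, which we also need, appears in their work.

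\subsection{Our contributions}

Throughout the paper we write
\[
h(c)=\exp\big(c\sqrt{\ln N}\big),\qquad c_q=\sqrt{2\ln(q-1)} .
\]
For every $q\ge3$ and a random interleaver, we prove that LP decoding corrects $h(c_q-o(1))$ worst-case errors. For every interleaver, we exhibit a burst of $h(c_q+o(1))$ errors that it does not correct. On the binary symmetric channel we prove that the threshold is positive, and that below it the word error probability is $\exp(-h(c_q+o(1)))$. This is smaller than any inverse polynomial, but larger than $\exp(-N^\delta)$ for any fixed $\delta>0$. The constant $c_q$ does not depend on the constituent encoder.

For RA codes our threshold is at least $0.028$ for all $q\ge3$, more than a thousand times the value in~\cite{GB} for $q=4$. It is at least $0.16$ for large $q$. Finally, we show that a second LP with a modified objective does reach error probability $\exp(-N^{\Omega(1)})$.

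\subsection{Hyperflows at many scales}

Our starting point is the method of Daskalakis, Dimakis, Karp and Wainwright~\cite{DDKW} for LDPC codes, which develops the dual witness of~\cite{FMSSW}. They regard a flipped bit as a source of poison, and a parity check as a device that accepts poison from one neighbor and copies it to all the others. Decoding succeeds if the poison can be routed to bits that absorb it. They build such a \emph{hyperflow} from a generalized matching, which is supplied by expansion and Hall's theorem.

The factor graph of a turbo-like code contains long chains and expands poorly. However, any segment of a trellis behaves like a single parity check, up to a leak at its two ends, and we are free to choose the length of the segment. Long segments leak little but spread the poison over many bits. We use one generalized matching for each of a geometrically decreasing sequence of lengths. The scale $h(c_q)$ is the point at which the resulting hyperflow runs out of room.

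Section~\ref{sec:back} defines the codes and the decoder. Section~\ref{sec:main} states the results and constructs one layer of the hyperflow. Section~\ref{sec:proof} proves the theorems, with four supporting lemmas proved in the appendix. Section~\ref{sec:concl} lists some remaining questions.

\section{Background and Problem Formulation}
\label{sec:back}

\subsection{Repeat-accumulate and turbo codes}

Fix coprime polynomials $f,g\in\mathbb F_2[D]$ with $f(0)=g(0)=1$ and $\deg f\le\deg g=m$, where $m\ge1$. The recursive encoder $f/g$ divides its input by $g$ to obtain a power series $w$, and outputs $fw$, truncated to the length of the input. Its state after step $t$ is $(w_t,\dots,w_{t-m+1})$, and it starts in the zero state. The \emph{accumulator} is the case $f=1$, $g=1+D$. We use three elementary facts.

\emph{(E1)} A step from the zero state to the zero state has input and output $0$. A step that leaves the zero state, or enters it from a nonzero state, has input $1$. This follows from $g_0=g_m=1$ and $\deg f\le m$.

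\emph{(E2)} If the state after step $t$ is nonzero, then some input or output in the steps $(t-2m,t]$ equals $1$. Indeed, there are polynomials $\phi,\psi$ of degree less than $m$ with $\phi g+\psi f=1$, and then $w=\phi\cdot\text{input}+\psi\cdot\text{output}$.

\emph{(E3)} Fix $P\ge1$ such that $g$ divides $1+D^P$. Suppose that the input has exactly two ones, at steps $a<b$, and that $P$ divides $b-a$. Then the state is nonzero exactly after the steps $a,\dots,b-1$. So the output is supported in $[a,b]$, and by (E2) its weight is at least $(b-a)/(2m)-2$.

We study two families, each with $K$ information bits and $N=qK$ encoder inputs.
\begin{itemize}
\item In an \emph{RA code}, the $q$ copies of all information bits are permuted together and fed to one accumulator. Its output is transmitted.
\item In a \emph{turbo code}, each of $q$ encoders $f/g$ receives a permuted copy of the message. The message and all $q$ outputs are transmitted.
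\end{itemize}
We call each encoder a \emph{branch}. Lay the inputs of the branches one after another on a line, and insert one extra position, called a \emph{terminal}, after each branch. This gives a line $[n]$, with $n=N+1$ or $n=N+q$. The other $N$ positions are \emph{ordinary}. The interleaver partitions them into $K$ \emph{groups}, where group $j$ consists of the $q$ positions that receive information bit $j$.

\subsection{LP decoding}

The decoder of~\cite{FK,FKW,Fthesis} optimizes over unit flows in the trellis of each branch. Decomposing flows into paths gives the following equivalent description. A \emph{feasible point} is a probability distribution on the input sequences of each branch, such that the probability of input $1$ takes a common value $\xi_j$ at all positions of group $j$. Let $z_b$ be the resulting probability that transmitted bit $b$ equals $1$. Given a received word $y$, the decoder minimizes $\sum_b|z_b-y_b|$. This is a linear program of size $O(N)$. The decoder \emph{succeeds} if the transmitted codeword is the only optimum, and \emph{fails} otherwise.

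Adding a fixed codeword to all input sequences preserves feasibility, so we assume that the zero codeword was sent. We write $\nrm{\cdot}$ for the $\ell_1$ norm, and $z(F)=\sum_{b\in F}z_b$, with the same convention for other vectors. If $F$ is the set of flipped bits, the cost of $z$ minus the cost of zero is $\nrm z-2z(F)$. Hence the decoder succeeds if and only if
\begin{equation}\label{eq:success}
z(F)<\tfrac12\nrm z\quad\text{for all feasible }z\ne0 .
\end{equation}

\section{Main results and proof outline}
\label{sec:main}

\subsection{Random code ensemble}

A \emph{random interleaver} is a uniform permutation of the $N$ copies for an RA code, and an independent uniform permutation in each branch for a turbo code. We fix $q\ge3$ and one of the two families, including $f$ and $g$, and let $N\to\infty$. Implied constants may depend on these choices and on other fixed parameters. We write $\Prob_p$ for probability over a binary symmetric channel with crossover probability $p$, for a given interleaver.

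\subsection{Statement of main results}

\begin{theorem}[Worst-case errors]\label{thm:worst}
Fix $\eps>0$.
\begin{enumerate}
\item[(a)] For all large $N$ and every interleaver, there is a set of $O(h(c_q)\sqrt{\ln N})$ transmitted bits such that LP decoding fails whenever all of them are flipped.
\item[(b)] With probability $1-o(1)$ over the interleaver, LP decoding corrects every pattern of at most $h(c_q-\eps)$ flips.
\end{enumerate}
\end{theorem}

\begin{theorem}[Random errors]\label{thm:bsc}
There is a constant $p_0>0$ such that for all fixed $p\in(0,p_0]$ and $\eps>0$, with probability $1-o(1)$ over the interleaver,
\begin{equation}\label{eq:wer}
e^{-h(c_q+\eps)}\le\Prob_p[\text{LP fails}]\le e^{-h(c_q-\eps)} .
\end{equation}
The lower bound holds for every interleaver. For RA codes one can take $p_0=0.028$ for all $q\ge3$, and $p_0=0.16$ for all sufficiently large $q$.

Moreover, for any fixed $0<p<p'<1/2$, with probability $1-o(1)$ over the interleaver, the inequality $\Prob_{p'}[\text{LP fails}]\le1/2$ implies~\eqref{eq:wer}.
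\end{theorem}

The last assertion says that~\eqref{eq:wer} holds all the way up to the true threshold of the decoder, wherever that lies.

The \emph{two-stage decoder} first solves the LP and rounds each $\xi_j$ of an optimum to a nearest bit $\hat\xi_j$. It then solves the LP again with $\kappa\sum_j|\xi_j-\hat\xi_j|$ added to the objective, where $\kappa=16q\lceil N^{1/200}\rceil$. Reweighting after a first LP was proposed for LDPC codes in~\cite{KDHVB}.

\begin{theorem}[Two linear programs]\label{thm:two}
For fixed $p\in(0,p_0]$, with probability $1-o(1)$ over the interleaver, the two-stage decoder fails with probability at most $\exp(-\Omega(N^{1/200}))$.
\end{theorem}

\subsection{Outline of main steps}

\subsubsection{Interval weights}

We first reduce both families to one combinatorial object, a real-valued form of the hyperpromenades of~\cite{Fthesis}.

\begin{definition}
A system of \emph{interval weights} assigns a number $\mu_{ab}\ge0$ to each pair $a<b$ in $[n]$ with $a$ ordinary. Let $x_a$ be the total weight of the pairs having $a$ as an endpoint. We require $x_a$ to take a common value $\xi_j$ on each group $j$. We put
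\[
u_t=\sum_{a\le t<b}\mu_{ab}\quad(t\in[n-1]),\qquad \xit=\sum_j\xi_j ,
\]
and $u_t=0$ for $t\le0$.
\end{definition}

Every interval has length at least one, one or two ordinary endpoints, and no others that belong to a group. Therefore
\begin{equation}\label{eq:basic}
\sum_{a<b}\mu_{ab}\le q\,\xit\le2\nrm u,\qquad x_a\le u_{a-1}+u_a
\end{equation}
for every ordinary position $a$.

\begin{lemma}\label{lem:reduce}
Each feasible point $z$ gives a system of interval weights, with the same values $\xi_j$, such that
\begin{equation}\label{eq:compare}
\max_bz_b\le2\max_tu_t,\qquad\nrm u\le2mq\nrm z .
\end{equation}
Put $(J,\theta)=(1,\frac12)$ for RA codes and $(J,\theta)=(4,\frac1{16mq})$ for turbo codes. The channel noise $F$ can be coupled with sets $F_1,\dots,F_J\subseteq[n-1]$, each containing every element independently with probability $p$, so that for all feasible $z$,
\begin{equation}\label{eq:cost}
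\nrm z-2z(F)\ge2\sum_{i=1}^J\big(\theta\nrm u-u(F_i)\big).
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:reduce}.

\subsubsection{Hyperflow witness}

Let $I=[l,r]$ be a segment of ordinary positions, and let $a\in I$. An interval with endpoint $a$ either has its other endpoint in $I$, or covers $l-1$ or $r$. Hence
\begin{equation}\label{eq:segment}
x_a\le\sum_{b\in I\setminus\{a\}}x_b+u_{l-1}+u_r .
\end{equation}
Think of the coefficient of a variable as the poison that it holds. Then~\eqref{eq:segment} is the copying rule of~\cite{DDKW}: poison at $a$ may be removed if the same amount is placed on every other position of $I$ and on the two boundary variables. The equalities $x_a=\xi_j$ let poison move freely inside a group. A hyperflow is a nonnegative combination of these moves, and it certifies a linear inequality for all interval weights.

Here is the intuition for $c_q$. Suppose that a position holds poison $H$ and each $u_t$ can absorb about one unit. Averaging~\eqref{eq:segment} over segments of length $H$ makes the leak affordable, and contaminates about $H$ new groups. Each of these divides its poison among its other $q-1$ positions, so the next segments need only have length $H/(q-1)$. The whole process touches about
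\[
\prod_{r\ge0}\Big\lceil\frac H{(q-1)^r}\Big\rceil\approx\exp\Big(\frac{\ln^2H}{2\ln(q-1)}\Big)
\]
groups. This equals $N$ when $H=h(c_q)$. To make the argument rigorous we must control the overlaps between segments.

\subsubsection{From expansion to matching}

\begin{lemma}[Expansion]\label{lem:exp}
Fix $\eta\in(0,1/8]$ and put $\Lambda=N^{\eta^2/3}$. With probability $1-o(1)$, the interleaver has the following property. For every set $X$ of at most $N^{1-\eta}$ groups, one can delete at most $(1+\eta)|X|$ of their positions so that those remaining are at distance at least $\Lambda$ from each other and from all terminals.
\end{lemma}
We call such an interleaver \emph{$\eta$-expanding}. The proof is in Appendix~\ref{app:exp}.

Given an integer $1\le L\le\Lambda$ and a shift $\sigma$ modulo $L$, cut the line between $t$ and $t+1$ whenever $t\equiv\sigma$. Call a resulting segment \emph{free} if it contains no terminal.

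\begin{definition}
A \emph{generalized matching} of a set $E$ of ordinary positions divides one unit for each $a\in E$ into a share $\alpha_a\in[0,1]$ for its group and a share $1-\alpha_a$ for its segment. Each group may receive at most $1+\eta$ in total, each free segment at most $1$, and other segments nothing.
\end{definition}

\begin{lemma}\label{lem:hall}
If the interleaver is $\eta$-expanding and $E$ meets at most $N^{1-\eta}$ groups, then $E$ has a generalized matching.
\end{lemma}
\begin{pf}
By Hall's theorem with capacities, it suffices that each $S\subseteq E$ is adjacent to total capacity at least $|S|$. Let $X$ be the set of groups that meet $S$. They provide capacity $(1+\eta)|X|$. By expansion, at least $|S|-(1+\eta)|X|$ positions of $S$ lie in distinct free segments, and these provide the rest.
\end{pf}

\subsubsection{Hyperflow from a matching}

For a set $X$ of groups, let $X^{+L}$ consist of the groups having a position at distance less than $L$ from a position of $X$. Then $X\subseteq X^{+L}$ and $|X^{+L}|\le2qL|X|$.

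\begin{lemma}[One layer]\label{lem:layer}
Suppose that the interleaver is $\eta$-expanding, $1\le L\le\Lambda$, and $|X^{+L}|\le N^{1-\eta}$. Put $\rho=(1+2\eta)/(q-1)$. Then all interval weights satisfy
\[
\xi(X)\le\rho\,\xi(X^{+L})+\nrm u/L .
\]
\end{lemma}
\begin{pf}
Fix a shift $\sigma$, and put $U_\sigma=\sum_{t\equiv\sigma}u_t$. Let $E$ be the set of ordinary positions in the segments that contain a position of $X$. Let $X'\subseteq X^{+L}$ be the set of groups that meet $E$. Take a generalized matching of $E$. The capacities of the groups give
\[
\sum_{a\in E}\alpha_ax_a\le(1+\eta)\,\xi(X').
\]
On a free segment $I=[l,r]$, inequality~\eqref{eq:segment} says that $\max_{a\in I}x_a\le\frac12(x(I)+u_{l-1}+u_r)$. Here $r\equiv\sigma$, and either $l-1\equiv\sigma$ or $l=1$. Each cut borders two segments, so the capacities of the segments give
\[
\sum_{a\in E}(1-\alpha_a)x_a\le\tfrac12x(E)+U_\sigma .
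\]
Adding the two bounds yields $x(E)\le2(1+\eta)\xi(X')+2U_\sigma$.

On the other hand, $E$ contains all $q$ positions of each group in $X$, and at least one position of each group in $X'\setminus X$. Thus $x(E)\ge(q-1)\xi(X)+\xi(X')$. It follows that
\[
(q-1)\,\xi(X)\le(1+2\eta)\,\xi(X^{+L})+2U_\sigma .
\]
The average of $U_\sigma$ over the $L$ shifts is $\nrm u/L$, and $q-1\ge2$.
\end{pf}

It remains to stack these layers, to show that the result is tight, and to pass from adversarial to random errors.

\section{Proofs of the theorems}
\label{sec:proof}

\subsection{Routing the poison of one bit}

\begin{proposition}\label{prop:flat}
For every $\eps>0$ there is $\eta\in(0,1/8]$ such that, for all large $N$ and every $\eta$-expanding interleaver, all interval weights satisfy
\[
\max_tu_t\le\nrm u/h(c_q-\eps).
\]
\end{proposition}
\begin{pf}
Let $\rho<1$ be as in Lemma~\ref{lem:layer}, and put
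\[
\lambda=\ln(1/\rho),\quad H=\Big\lfloor h\big(\sqrt{2\lambda(1-2\eta)}\big)\Big\rfloor,\quad R=\Big\lceil\frac{\ln H}\lambda\Big\rceil .
\]
For $0\le r<R$ let $L_r=\lceil H\rho^r\rceil$. Then $L_r\le2H\rho^r$, and $L_r\le\Lambda$ for large $N$.

Fix $t$. Let $X_0$ be the set of groups that meet $(t-H,t]$. For $1\le d\le H$, an interval covering $t$ either starts in $(t-d,t]$ or covers $t-d$. So $u_t\le q\,\xi(X_0)+u_{t-d}$, and averaging over $d$ gives
\begin{equation}\label{eq:start}
u_t\le q\,\xi(X_0)+\nrm u/H .
\end{equation}

Define $X_{r+1}=X_r^{+L_r}$. These sets increase, and
\begin{align*}
\ln|X_R|&\le\ln H+\sum_{r<R}\big(\ln(4q)+\ln H-r\lambda\big)\\
&\le\frac{\ln^2H}{2\lambda}+O(\ln H)\le(1-\eta)\ln N
\end{align*}
for large $N$. So Lemma~\ref{lem:layer} applies at every step, and
\[
\xi(X_0)\le\rho^R\xit+\sum_{r<R}\frac{\rho^r\nrm u}{L_r}\le\frac{\xit+R\nrm u}H .
\]
With~\eqref{eq:basic} and~\eqref{eq:start}, this gives $u_t\le(qR+3)\nrm u/H$. Finally, $R=O(\sqrt{\ln N})$, and $\sqrt{2\lambda(1-2\eta)}\to c_q$ as $\eta\to0$.
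\end{pf}

Combine Proposition~\ref{prop:flat} with Lemma~\ref{lem:exp} and~\eqref{eq:compare}. For each fixed $\eps>0$, with probability $1-o(1)$ over the interleaver, every feasible $z$ satisfies
\begin{equation}\label{eq:zflat}
\max_bz_b\le4mq\nrm z/h(c_q-\eps/2).
\end{equation}
So~\eqref{eq:success} holds whenever $|F|\le h(c_q-\eps)$ and $N$ is large. This proves Theorem~\ref{thm:worst}(b).

\subsection{A pseudocodeword for every interleaver}

We now prove Theorem~\ref{thm:worst}(a). As in the canonical completion of Koetter and Vontobel~\cite{KV03}, we start from a local configuration and repair it outward. Our repairs use segments whose lengths shrink at the same rate as in the witness above.

A \emph{lane} is a residue class modulo $P$ among the positions of one branch. A \emph{pair} consists of two distinct positions in one lane, and it defines an input sequence as in (E3). Suppose that we give nonnegative weights to pairs, so that the weighted degree of a position is constant on each group. After scaling by a small positive number, these weights are the probabilities of a feasible point, with the remaining probability placed on the zero input. Condition~\eqref{eq:success} is unaffected by scaling, so we work with the unscaled vector $z$. A pair of length $\ell$ and unit weight contributes $O(\ell)$ to $\nrm z$.

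We use the following observation. If no member of a finite list of nonnegative numbers exceeds the sum of the others, then the list is the degree sequence of a weighted graph without loops. To see this, lay the numbers around a circle as consecutive arcs, and join antipodal points.

Put $H=2h(c_q)$. Let $R$ be the number of integers $r\ge0$ with $H(q-1)^{-r}\ge2$, and let $L_r=\lceil H(q-1)^{-r}\rceil$ for $r<R$. Then $R=O(\sqrt{\ln N})$. Comparing a sum with an integral gives, for large $N$,
\begin{equation}\label{eq:product}
\sum_{r<R}\ln L_r\ge\frac{\ln^2H}{2\ln(q-1)}-\ln2\ge\ln N .
\end{equation}

Start with a single \emph{seed} pair of weight $1$ and length $\ell$, to be chosen below. At any time, the \emph{deficit} $d_a$ of a position is the largest degree in its group minus its own degree. Initially each deficit is at most $1$, and their sum is at most $2(q-1)$.

In stage $r=0,\dots,R-1$, cut each lane into blocks of between $L_r+1$ and $2L_r+1$ consecutive elements. In each block $B$, choose a position $a^*$ of largest deficit, and set
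\[
e_{a^*}=0,\qquad e_a=\frac{d_{a^*}}{|B|-1}\quad(a\in B\setminus\{a^*\}).
\]
Since $|B|\ge3$, none of the numbers $d_a+e_a$ with $a\in B$ exceeds the sum of the others. So we can add weighted pairs inside $B$ that raise the degree of each $a$ by exactly $d_a+e_a$. Summing over all blocks, we have $\sum_ae_a\le\sum_ad_a$, so the total weight added is at most $\sum_ad_a$.

After the stage, the deficit of $a$ is the maximum of $e$ over its group minus $e_a$. Hence the largest deficit has shrunk by a factor of at least $L_r$, and the sum of the deficits has grown by a factor of at most $q-1$. Stage $r$ therefore adds weight at most $2(q-1)^{r+1}$, on pairs of length at most $2PL_r$. It contributes $O(H)$ to $\nrm z$.

By~\eqref{eq:product}, all deficits are at most $1/N$ after the last stage. Now cut the lanes into blocks of three to five elements. The numbers $d_a+1/N$ lie in $[1/N,2/N]$, so we can add pairs inside the blocks that raise each degree by exactly $d_a+1/N$. This makes the degrees constant on groups and contributes $O(1)$ to $\nrm z$.

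Let $F_0$ be the support of the output of the seed. Then $z(F_0)\ge|F_0|$, and $\ell/(2m)-2\le|F_0|\le\ell+1$ by (E3). The mass of $z$ outside $F_0$ is $O(RH)$, with a constant independent of $\ell$. Choose $\ell$ to be a multiple of $P$ of order $RH$, with a large enough constant. Then $z(F)>\frac12\nrm z$ for every $F\supseteq F_0$, so the transmitted codeword is not even optimal. Since $|F_0|=O(RH)$, Theorem~\ref{thm:worst}(a) follows.

\subsection{Routing random poison}

A constant fraction of flipped bits is far more than Proposition~\ref{prop:flat} can handle. As in~\cite{DDKW}, we exploit the fact that only typical error patterns matter. We remove almost all the poison with a weighted min-sum recursion, in the manner of~\cite{KV06,ADS}. Proposition~\ref{prop:flat} then takes care of the few places where that recursion cannot be analyzed.

Fix $\theta\in(0,1/2]$, $p\in(0,1)$, $s>0$ and $\omega\in(0,1]$. Let $F\subseteq\mathbb Z$ contain each integer independently with probability $p$. Put $\gamma_t=\theta-\mathbf 1[t\in F]$, and let $\gamma(a,b)$ be the sum of $\gamma_t$ over $\min(a,b)\le t<\max(a,b)$. Define
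\begin{gather*}
\beta=\Exs e^{-s\gamma_0},\qquad A=\frac{2\beta}{1-\beta},\\
\gamma_*=\inf_{b\ne0}\gamma(0,b),\qquad Z_1=\Exs e^{-s\omega\gamma_*} .
\end{gather*}
We assume that
\begin{equation}\label{eq:cond}
\beta<1\quad\text{and}\quad AZ_1^{q-2}<1 .
\end{equation}
When $\omega=1$ we have $Z_1\le\sum_{b\ne0}\beta^{|b|}=A$, so $\beta<1/3$ is sufficient.

Put $c_0=s^{-1}\ln(1/\beta)>0$. For any $\tau>0$, Markov's inequality and a union bound show that, with probability at least $1-n^2e^{-s\tau}$,
\begin{equation}\label{eq:long}
\gamma(a,b)\ge c_0|a-b|-\tau\quad\text{for all }a,b\in[n].
\end{equation}

\begin{proposition}\label{prop:random}
Assume~\eqref{eq:cond}. With probability $1-o(1)$ over the interleaver, the following holds with probability $1-o(1)$ over $F$. All interval weights satisfy
\[
\theta\nrm u-u(F)\ge-o(1)\nrm u ,
\]
where the last $o(1)$ does not depend on the weights.
\end{proposition}

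\begin{pf}
Put $W=\lceil\ln^3N\rceil$, $\omega_0=\omega$, and $\omega_r=1$ for $r\ge1$. For ordinary positions $a$, define $\nu_a^0=0$ and
\[
\hat\nu_a^r=\sum_{a'}\nu_{a'}^r,\qquad
\nu_a^{r+1}=\min_b\big(\omega_r\gamma(a,b)+\hat\nu_b^r\big).
\]
The sum is over the other $q-1$ positions $a'$ in the group of $a$. The minimum is over ordinary $b$ with $0<|a-b|\le W$.

Define $Z_{r+1}=AZ_r^{q-1}$ for $r\ge1$. Then
\[
A^{1/(q-2)}Z_r=\big(A^{1/(q-2)}Z_1\big)^{(q-1)^{r-1}} ,
\]
and the base on the right is less than $1$ by~\eqref{eq:cond}. So we can choose $R\ge2$ with $Z_R\le N^{-2}$ and $(q-1)^R=O(\ln N)$.

\emph{Step 1: the final messages are almost all positive.} The \emph{computation tree} of $a$ has root $a$ and generations $0,\dots,R-1$. A node at position $c$ has, for each ordinary $b$ with $0<|b-c|\le W$, the other $q-1$ positions of the group of $b$ as children. Call $a$ \emph{regular} if all nodes of this tree occupy positions more than $2W$ apart. The following lemma is proved in Appendix~\ref{app:regular}.

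\begin{lemma}\label{lem:regular}
With probability $1-o(1)$ over the interleaver, all but at most $\exp((\ln N)^{1/3})$ ordinary positions are regular.
\end{lemma}

Fix an interleaver for which this holds, and for which Proposition~\ref{prop:flat} gives $\max_tu_t\le\nrm u/h_0$ with $h_0=h(c_q/2)$.

In the tree of a regular position, different nodes use disjoint sets of the variables $\gamma_t$. We claim that a node $c$ of generation $R-r$ satisfies $\Exs e^{-s\nu_c^r}\le Z_r$. For $r=1$ this holds because $\nu^1_c$ is a minimum over a subset of the terms defining a copy of $\omega\gamma_*$. For the inductive step, bound the exponential of the minimum by a sum and use independence:
\[
\Exs e^{-s\nu_c^{r+1}}\le\sum_{b\ne c}\beta^{|b-c|}Z_r^{q-1}\le Z_{r+1} .
\]
Thus, with probability $1-O(1/N)$, we have $\nu_a^R>0$ for every regular $a$. Assume this, and assume also~\eqref{eq:long} with $\tau=3s^{-1}\ln N$.

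\emph{Step 2: the messages form a witness.} Every ordinary position has an adjacent ordinary position, and $\gamma(a,b)\ge-\tau$ always. So for large $N$,
\[
\max_a|\nu_a^{r+1}|\le\tau+(q-1)\max_a|\nu_a^r| .
\]
Hence all the numbers $\nu_a^r$ and $\hat\nu_a^r$ with $r\le R$ are $O(\ln^2N)$ in absolute value.

For ordinary $a<b$ and $r<R$ we claim that
\begin{equation}\label{eq:pair}
\nu_a^{r+1}+\nu_b^{r+1}\le2\omega_r\gamma(a,b)+\hat\nu_a^r+\hat\nu_b^r .
\end{equation}
If $b-a\le W$, this follows from the definition of the minimum. Otherwise~\eqref{eq:long} gives $\gamma(a,b)=\Omega(\ln^3N)$, which dominates the other terms. If instead $b$ is a terminal, we have the weaker bound
\begin{equation}\label{eq:term}
\nu_a^{r+1}\le2\omega_r\gamma(a,b)+\hat\nu_a^r+O(\ln^2N).
\end{equation}
The intervals that end at a terminal have total weight at most $q\max_tu_t\le q\nrm u/h_0$.

Put $\Gamma=\sum\mu_{ab}\gamma(a,b)=\theta\nrm u-u(F)$. Let $S_r=\sum_ax_a\nu_a^r$, with the sum over ordinary positions. Since $x$ is constant on groups, $\sum_ax_a\hat\nu_a^r=(q-1)S_r$. Multiplying~\eqref{eq:pair} and~\eqref{eq:term} by $\mu_{ab}$ and summing gives
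\[
S_{r+1}\le2\omega_r\Gamma+(q-1)S_r+O(\ln^2N)\nrm u/h_0 .
\]
Since $S_0=0$, we obtain
\[
S_R\le\Omega_R\Gamma+O(\ln^3N)\nrm u/h_0 ,
\]
where $\Omega_R=2\sum_{r<R}\omega_r(q-1)^{R-1-r}\ge2$.

Only irregular positions can contribute negatively to $S_R$, and each has $x_a\le2\nrm u/h_0$ by~\eqref{eq:basic}. Therefore
\[
S_R\ge-e^{(\ln N)^{1/3}}O(\ln^2N)\nrm u/h_0=-o(1)\nrm u .
\]
The last two inequalities give $\Gamma\ge-o(1)\nrm u$.
\end{pf}

\subsection{Completing the bound}

We first verify~\eqref{eq:cond} at a crossover probability $p'>p_0$, with $\theta$ as in Lemma~\ref{lem:reduce}.

For turbo codes, take $s=2/\theta$, $\omega=1$, $p'=e^{-s}$ and $p_0=p'/2$. Then $\beta\le2e^{-2}<1/3$.

For RA codes, take $s=\ln((1-p')/p')$, so that $\beta=2\sqrt{p'(1-p')}$. At $p'=0.0285$ this is less than $1/3$, which gives $p_0=0.028$.

For RA codes with large $q$, keep this formula for $s$ and take $p'=0.162$. Note that $2\gamma_*$ is the smaller of two independent copies of $Y$, where $Y$ is the minimum over positive times of a $\pm1$ random walk that steps down with probability $p'$. We have $Y\le1$, $\Prob[Y\le0]=2p'$, and $\Prob[Y\le-k]=(p'/(1-p'))^k$ for $k\ge1$. Summing the tails gives
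\[
\Exs[2\gamma_*]=(1-2p')^2-\frac{2p'-p'^2}{1-2p'}>0 .
\]
Hence $Z_1<1$ for a small enough $\omega>0$. Neither $Z_1$ nor $A$ depends on $q$, so~\eqref{eq:cond} holds for all large $q$. This gives $p_0=0.16$.

Let $\Phi(F)$ be the supremum of $z(F)/\nrm z$ over feasible $z\ne0$. In each of the three cases, apply Proposition~\ref{prop:random} to each set $F_i$, and use~\eqref{eq:cost} and~\eqref{eq:compare}. With probability $1-o(1)$ over the interleaver, this yields
\begin{equation}\label{eq:median}
\Prob_{p'}\big[\Phi\le\tfrac12+o(1)\big]\ge\tfrac12 .
\end{equation}
By~\eqref{eq:success}, the hypothesis in the last part of Theorem~\ref{thm:bsc} also implies~\eqref{eq:median}.

The next lemma turns this weak estimate into a strong one at any smaller crossover probability. Trading crossover probability for slack follows an idea of Bazzi, Ghazi and Urbanke~\cite{BGU}. The proof is in Appendix~\ref{app:conc}.

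\begin{lemma}\label{lem:conc}
Fix $0<p<p'<1$. Let $\mathcal Z$ be a nonempty set of nonzero nonnegative vectors with $\max_bz_b\le\nrm z/V$, where $V\to\infty$ as $N\to\infty$. If $\Phi(F)=\sup_{z\in\mathcal Z}z(F)/\nrm z$ satisfies~\eqref{eq:median}, then for large $N$,
\[
\Prob_p\big[\Phi\ge\tfrac12\big]\le4\exp\big(-(p'-p)^2V/64\big).
\]
\end{lemma}

We may assume $\eps<c_q$. By~\eqref{eq:zflat}, the lemma applies to the set of all nonzero feasible vectors with $V=h(c_q-\eps/2)/(4mq)$. This gives the upper bound in~\eqref{eq:wer}. For the lower bound, all bits of the set $F_0$ from Theorem~\ref{thm:worst}(a) are flipped with probability $p^{|F_0|}\ge e^{-h(c_q+\eps)}$. This proves Theorem~\ref{thm:bsc}.

\subsection{The two-stage decoder}

Put $\tau=\lceil N^{1/200}\rceil$, so that $\kappa=16q\tau$. Fix a $1/8$-expanding interleaver that satisfies~\eqref{eq:median}, with $p'$ and $s$ as chosen above.

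Feasible vectors have entries at most $1$. So Lemma~\ref{lem:conc} applies, with $V=\tau$, to the feasible vectors with $\nrm z\ge\tau$. Any optimum of the first LP has $z(F)\ge\frac12\nrm z$. Hence, except with probability $e^{-\Omega(\tau)}$, every such optimum has $\nrm z<\tau$. In both families $\xit\le\nrm z$, where for RA codes we use~\eqref{eq:basic} and $u=z$. So the set $M$ of wrongly rounded information bits has size at most $2\tau$.

Now take any nonzero feasible point. Apply Lemma~\ref{lem:layer} three times, starting from $M$, with $\eta=1/8$ and $L=\lfloor N^{1/192}\rfloor$. This is allowed because $2\tau(2qL)^3\le N^{7/8}$ for large $N$. Since $\rho^3\le(5/8)^3<1/4$, we get
\begin{equation}\label{eq:M}
\xi(M)\le\tfrac14\xit+3\nrm u/L .
\end{equation}

Except with probability $e^{-\Omega(\tau)}$, the bound~\eqref{eq:long} holds for each of the sets $F_i$. Indeed, it holds at $p'$, and removing flips preserves it. Multiply it by $\mu_{ab}$, sum, and use~\eqref{eq:basic} to get $\theta\nrm u-u(F_i)\ge c_0\nrm u-q\tau\xit$. By~\eqref{eq:cost},
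\begin{equation}\label{eq:second}
\nrm z-2z(F)\ge2c_0\nrm u-\tfrac\kappa2\,\xit .
\end{equation}
In the second LP, the cost of our point minus the cost of zero is $\nrm z-2z(F)+\kappa(\xit-2\xi(M))$. By~\eqref{eq:M} and~\eqref{eq:second}, this is at least $(2c_0-6\kappa/L)\nrm u$. That quantity is positive, because $\kappa=o(L)$ and $u\ne0$ by~\eqref{eq:compare}. This proves Theorem~\ref{thm:two}.

\section{Conclusion}
\label{sec:concl}

For RA codes and turbo codes with $q\ge3$, one quantity, $h(c_q+o(1))$, governs both the number of worst-case errors that LP decoding corrects and the exponent of its word error probability. The hyperflow witness and the pseudocodeword that limits it have the same shape, with segment lengths that shrink by a factor of $q-1$ in each layer. The failures come from bursts that are much shorter than the typical minimum distance, and a second LP removes them.

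Our results are asymptotic, and the $o(1)$ terms decay slowly. We have not located the threshold, and the value of $p_0$ that we obtain for turbo codes is very small. We have also not treated turbo codes with two branches. It would be interesting to know whether an efficient decoder can attain the exponent $1-2/q$, suggested by the minimum distance, in place of the exponent $1/200$ in Theorem~\ref{thm:two}.

\appendix

\subsection{Proof of Lemma~\ref{lem:reduce}}
\label{app:reduce}

Consider one input sequence of one branch. A \emph{detour} begins with a step that leaves the zero state. It ends with the first return to the zero state, or at the end of the branch if there is no return. Mark the positions of the input ones in the detour, and also mark the terminal of the branch if there is no return. By (E1), every input one is marked in exactly one detour. Also, the marks $a_1<\dots<a_k$ of a detour satisfy $k\ge2$, and within the detour the state is nonzero exactly after the steps in $[a_1,a_k)$.

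Give weight $1/2$ to each pair $(a_i,a_{i+1})$, and a further $1/2$ to $(a_1,a_k)$. Each mark is then an endpoint with total weight $1$, and each $t\in[a_1,a_k)$ is covered with total weight $1$. Sum over the detours, take expectations over the input, and sum over the branches. The result is a system of interval weights in which $x_a$ is the probability of input $1$ at the ordinary position $a$, and $u_t$ is the probability that the state after step $t$ is nonzero.

For an RA code the state equals the output. So $u=z$, and all the claims hold with $F_1=F$.

For a turbo code, associate each output bit with its position, and each information bit with its position in the first branch. By (E1), a bit $b$ associated with $t$ has $z_b\le u_{t-1}+u_t$. By (E2), $\nrm u$ is at most $2m$ times the expected number of ones among all inputs and outputs. That number is at most $q\nrm z$. This proves~\eqref{eq:compare}.

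Let $F_1$ and $F_2$ be the sets of positions associated with the flipped output bits and the flipped information bits, respectively. Let $F_3$ and $F_4$ be their shifts by $-1$, intersected with $[n-1]$. Using extra randomness, enlarge each $F_i$ so that it contains every element of $[n-1]$ independently with probability $p$. Then $z(F)\le\sum_iu(F_i)$ and $\nrm z\ge8\theta\nrm u$, which gives~\eqref{eq:cost}. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:exp}}
\label{app:exp}

Fix a set of $k\le N^{1-\eta}$ groups, and reveal their $qk$ positions one at a time. Delete a position if it is at distance less than $\Lambda$ from an earlier position or a terminal. Given the past, each position is uniform on at least $K/2$ places, of which at most $3\Lambda(qk+q)\le6q\Lambda k$ lead to a deletion. So the conditional probability of a deletion is at most
\[
\pi=12q\Lambda k/K=O(\Lambda N^{-\eta})<1 .
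\]
The probability of more than $(1+\eta)k$ deletions is at most $2^{qk}\pi^{(1+\eta)k}$. A union bound over the at most $(eK/k)^k$ sets of $k$ groups gives
\[
\big(12e\,q\,2^q\Lambda\pi^\eta\big)^k=\big(O(\Lambda^{1+\eta}N^{-\eta^2})\big)^k .
\]
The base tends to zero uniformly in $k$, so the sum over $k\ge1$ is $o(1)$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:regular}}
\label{app:regular}

Since $W=O(\ln^3N)$ and $R=O(\ln\ln N)$, a computation tree has at most $Q=\exp(O((\ln\ln N)^2))$ nodes. Fix the root, and build the tree while exposing the interleaver. Stop as soon as a new node lands within distance $2W$ of an existing node.

Until we stop, the windows of radius $W$ around the nodes are disjoint. Every exposed position is either a node or has already been processed inside one of these windows. So when we process a new position $b\ne c$ in the window of a node $c$, the group of $b$ is still unexposed. Reveal its other positions one at a time. Each is uniform on at least $K/2$ places, of which at most $(4W+1)Q$ make us stop.

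Hence the root is irregular with probability $O(WQ^2/K)$. The expected number of irregular positions is $O(WQ^2)=\exp(O((\ln\ln N)^2))$, and Markov's inequality completes the proof. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:conc}}
\label{app:conc}

We use Talagrand's inequality~\cite{Tal} in the following form. Let $\Phi$ be a convex function of independent variables in $[0,1]$, with Lipschitz constant $\ell$ in the Euclidean norm, and let $\operatorname{med}\Phi$ be a median. Then for all $t>0$,
\[
\Prob\big[|\Phi-\operatorname{med}\Phi|\ge t\big]\le4e^{-t^2/(4\ell^2)} .
\]
In particular, the mean and any median differ by $O(\ell)$.

Our $\Phi$ is a supremum of linear functions of the indicator vector of $F$. Their coefficient vectors $z/\nrm z$ have squared Euclidean norm at most $1/V$. So the inequality applies with $\ell=V^{-1/2}=o(1)$, and~\eqref{eq:median} gives $\Exs_{p'}\Phi\le\frac12+o(1)$.

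Put $\delta=(p'-p)/(1-p)\ge p'-p$. Noise at level $p'$ is obtained from noise $F$ at level $p$ by adding each remaining bit independently with probability $\delta$. For a fixed $z$, this changes $z(F)/\nrm z$ to $\delta+(1-\delta)z(F)/\nrm z$ in expectation. Taking the supremum over $z$ and then the expectation over $F$, we get
\[
\Exs_{p'}\Phi\ge\delta+(1-\delta)\,\Exs_p\Phi .
\]
Hence $\Exs_p\Phi\le\frac12-\frac\delta2+o(1)$, and for large $N$ a median at level $p$ is at most $\frac12-\frac\delta4$. Talagrand's inequality with $t=\delta/4$ gives the claim. \hfill$\square$

\end{document}
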